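\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\renewcommand{\Re}{\operatorname{Re}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}

\begin{document}

\title{Steady planar vortices with infinite circulation: A sharp rigidity result}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider solutions of the 2D Euler equations that are stationary or rotate with negative angular velocity, and whose vorticity is nonnegative and has superlevel sets without holes. We prove that they are radially symmetric whenever the stream function grows sublinearly, in particular whenever the fluid is at rest at infinity. The circulation may be infinite, and the Kelvin--Stuart vortices show that the growth condition is optimal. As a consequence, for any nonnegative nondecreasing $f$, an entire solution of $-\Delta u=f(u)$ in the plane is radial unless its minimum on large circles decreases at least linearly. The proof rests on an extension of Melnikov's curvature inequality from points to segments.
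\end{abstract}

\maketitle

\section{Introduction}

A planar incompressible flow is described by a stream function $\psi$, with velocity $v=\nabla^\perp\psi$ and vorticity $\omega=\Delta\psi$. It gives a solution of the 2D Euler equations that rotates uniformly with angular velocity $\Omega$ if
\begin{equation}\label{euler}
\nabla\cdot(\omega\nabla^\perp\Psi)=0,\qquad \Psi(z):=\psi(z)-\frac{\Omega}{2}|z|^2,\qquad z\in\R^2.
\end{equation}
The solution is \emph{stationary} when $\Omega=0$. Throughout the paper $\omega$ is nonnegative and locally bounded, so that $\psi\in C^1(\R^2)$. We call the solution a \emph{vortex without holes} in each of the following three situations.
\begin{itemize}
\item[\textbf{(A)}] $\omega$ is locally H\"older continuous, and for each $h>0$ the components of $\{\omega>h\}$ are bounded and simply connected.
\item[\textbf{(B)}] $\omega=1_D$ is a patch, where $D$ is an open set whose components are bounded and simply connected. As usual for patches, \eqref{euler} means here that $\Psi$ is constant on the boundary of each component.
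\item[\textbf{(C)}] $\omega=g(\Psi)$, where $g$ is a nonnegative nonincreasing function on the range of $\Psi$.
\end{itemize}
There may be infinitely many components in (A) and (B). No regularity is required of $\partial D$ or $g$, and in (C) the level sets may be unbounded.

Every radial $\psi$ solves \eqref{euler}. For $\Omega\le0$ the converse is known in considerable generality, provided that the circulation $\int\omega$ is finite. Some restriction at infinity is necessary, because of shear flows. However, finite circulation is much more than one needs for the fluid to be at rest at infinity. For instance, $\psi=(1+|z|^2)^{\lambda/2}$ with $0<\lambda<1$ has $v\to0$ and positive, decreasing, non-integrable vorticity. This leads to the following problem.

\begin{question}\label{q}
How large can a stationary or rotating vortex be at infinity before radial symmetry is lost? Is it enough that the fluid be at rest there?
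\end{question}

For vortices without holes we find the exact answer.

\begin{theorem}\label{thm}
Let $\omega\not\equiv0$ be a vortex without holes with angular velocity $\Omega\le0$, and suppose that
\begin{equation}\label{growth}
\liminf_{R\to\infty}\ \frac1R\max_{|z|\le R}\psi(z)=0.
\end{equation}
Then $\psi$ and $\omega$ are radially symmetric about some point, and $\omega$ is nonincreasing in the distance to it. If $\Omega<0$, this point is the origin.
\end{theorem}

Condition \eqref{growth} holds if $v\to0$ at infinity, at any rate. It also holds if $v$ is given by an absolutely convergent Biot--Savart integral, that is, with $\int(1+|z|)^{-1}\omega<\infty$. Indeed, in that case
\[
\max_{|z|\le R}\psi(z)-\psi(0)\le\frac1{2\pi}\int\log\Big(1+\frac{R}{|z'|}\Big)\omega(z')\,dz'=o(R).
\]
The theorem therefore applies to vorticities in $L^p$ for every $p<2$, and to patches of infinite area. In particular, infinitely many patches as in (B) can never be in equilibrium under an absolutely convergent Biot--Savart law. Case (C) gives a gap theorem for semilinear equations.

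\begin{corollary}\label{cor}
Let $u\in C(\R^2)$ solve $-\Delta u=f(u)$ in the sense of distributions, where $f$ is nonnegative and nondecreasing on the range of $u$. Then either $u$ is radially symmetric about some point, or there is $c>0$ such that
\[
\min_{|z|=R}u(z)\le -cR\quad\text{for all sufficiently large }R.
\]
\end{corollary}

We now review earlier work, beginning with finite circulation.

\subsection{Brief history of the problem with finite circulation}

Fraenkel \cite{Fr} proved by moving planes that a bounded simply connected stationary patch is a disk. Hmidi \cite{Hm} treated $\Omega<0$ under a convexity assumption. G\'omez-Serrano--Park--Shi--Yao \cite{GSPSY} used first variations of the energy to obtain symmetry for bounded patches of arbitrary topology, and for smooth nonnegative vorticities with compact support. Recently Fan--Wang--Xie--Zhan \cite{FWXZ} reached all nonnegative $\omega\in C^1\cap L^1\cap L^\infty$.

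For the equation $-\Delta u=f(u)$ in the plane, the classical symmetry theorems of Chen--Li \cite{CL} and Chanillo--Kiessling \cite{CK} concern solutions with $\int f(u)<\infty$. The first uses moving planes, which are started from the logarithmic behavior of $u$ at infinity. The second, like \cite{FWXZ}, combines the Pohozaev identity with the isoperimetric inequality, as in Lions \cite{Li}. The Pohozaev identity contains the square of the circulation, so finiteness is essential in both approaches.

\subsection{Solutions with infinite circulation}

The closest earlier result is due to Eremenko--Gui--Li--Xu \cite{EGLX}. They classified the solutions of the Liouville equation $-\Delta u=e^{2u}$ that are bounded above, using their representation by meromorphic functions. For $\Delta u=u^{-p}$, Guo--Wei \cite{GW} proved symmetry under prescribed asymptotics at infinity. For the Euler equations, Hamel--Nadirashvili \cite{HN} and De Regibus--Esposito--Ruiz \cite{DER} obtained symmetry with no sign condition on $\omega$. They restrict the stagnation set instead, and assume respectively that the speed stays away from zero at infinity and that the energy is finite. We know of no earlier result under \eqref{growth} alone for a general nonlinearity, nor of one for patches of infinite area.

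Three examples show the role of the hypotheses.
\begin{enumerate}
\item The Kelvin--Stuart vortices \cite{St},
\[
\psi=\log\big(a\cosh y+\sqrt{a^2-1}\,\cos x\big),\qquad a\ge1,
\]
solve $\Delta\psi=e^{-2\psi}$ and have bounded velocity. Multiplying $\psi$ by a small constant, we see that the zero in \eqref{growth} cannot be replaced by any positive bound. Thus the linear rate in Corollary~\ref{cor} is optimal.
\item The bounded function $J_2(r)\cos2\theta$ solves $-\Delta u=u$. Thus the sign of $f$ is needed.
\item For $0<\epsilon<1$, the function $\psi=(|z|+\epsilon x)^{1/2}$ solves $\Delta\psi=\frac{1-\epsilon^2}{4}\psi^{-3}$. Thus local boundedness of $\omega$ cannot be weakened to local integrability in (C).
\end{enumerate}
The results of \cite{GSPSY,FWXZ} allow the superlevel sets of $\omega$ to have holes. We do not know whether Theorem~\ref{thm} remains true in that generality.

\subsection{Structure of the proof}

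Let $k(z)=x/|z|^2$ be the horizontal derivative of $\log|z|$. The starting point is the identity
\begin{equation}\label{melnikov}
\big(k(z)-k(z')\big)k(z-z')+k(z)k(z')=\frac{(xy'-x'y)^2}{|z|^2|z'|^2|z-z'|^2}\ge0 .
\end{equation}
Its right side is one quarter of the squared Menger curvature of the triple $(0,z,z')$. This is the real form of Melnikov's identity \cite{Me} from the theory of analytic capacity; see also \cite{CMPT}. It suggests placing the origin at a zero of $\partial_x\Psi$ and testing the equation with the vector field $(k,0)$. This field decays like $|z|^{-1}$, so truncating it at radius $R$ should cost about $(R^{-1}\int_{B_R}\omega)^2$, which is exactly what \eqref{growth} controls.

However, $(k,0)$ is not divergence-free, and the equation gives no information about it. We do obtain an inequality for horizontal fields that are nonincreasing along each horizontal chord of each set $\{\omega>h\}$. On every chord we therefore replace $k$ by the derivative of the least concave majorant of $\log|z|$. This amounts to averaging $k$ over a certain segment. The main step is to prove that the inequality in \eqref{melnikov} survives when $z$ and $z'$ are averaged over such segments. We then find that almost every chord is centered on the vertical axis.

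Moving the chords of each superlevel set separately is the idea of continuous Steiner symmetrization. It is due to Brock \cite{Br}, and was applied to interaction energies by Carrillo--Hittmeir--Volzone--Yao \cite{CHVY} and to vortices in \cite{GSPSY}. In those works the chords are translated rigidly, at a speed that does not decay at infinity.

\subsection{Organization of the paper}

Section~\ref{sec2} extracts from (A)--(C) the one property that we use, and collects the consequences of \eqref{growth}. Section~\ref{sec3} proves the inequality for segments, and Section~\ref{sec4} builds the test field. The estimate of the first variation and the proofs of Theorem~\ref{thm} and Corollary~\ref{cor} are in Section~\ref{sec5}.

\subsection{Notations}

We identify $(x,y)\in\R^2$ with $z=x+iy$, and write $z\cdot z'$ for the Euclidean scalar product. The open disk of radius $R$ about the origin is $B_R$. The letter $C$ stands for absolute constants.

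\section{Equations along the chords of a vortex}\label{sec2}

We fix $\Omega\le0$ and prove Theorem~\ref{thm} under the following hypotheses.

\textbf{(H1)} $\omega=\Delta\psi$ is nonnegative, locally bounded, lower semicontinuous and not identically zero.

The sets $D_h:=\{\omega>h\}$, $h>0$, are then open. A \emph{chord} of $D_h$ is a connected component of the intersection of $D_h$ with a line.

\textbf{(H2)} For a.e.\ $h>0$ and every bounded chord $I$ of $D_h$, with endpoints $z_0$ and $z_1$, we have $\Psi(z_0)=\Psi(z_1)$ and $\Psi\le\Psi(z_0)$ on $I$.

\textbf{(H3)} $\displaystyle\liminf_{R\to\infty}\gamma(R)=0$, where $\displaystyle\gamma(R):=\frac1R\Big(\max_{|z|\le4R}\psi(z)-\psi(0)\Big)$.

Hypothesis (H3) is the same as \eqref{growth}, and it does not depend on the choice of origin.

\begin{lemma}\label{lem_classes}
A nontrivial vortex without holes with $\Omega\le0$ satisfies \textup{(H1)} and \textup{(H2)}, after $\omega$ is modified on a null set.
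\end{lemma}

\begin{proof}
The function $\Psi$ is subharmonic, since $\Delta\Psi=\omega-2\Omega$. In cases (A) and (B), (H1) is clear. By the maximum principle, (H2) holds once $\Psi$ is constant on the boundary of each component $U$ of $D_h$. In case (B) this is the equation itself.

In case (A) we have $\Psi\in C^2$, and by \eqref{euler} $\omega$ is constant along regular level curves of $\Psi$. For all but countably many $h$ the set $N=\{\omega=h\}$ has zero area. Fix such an $h$. By the coarea formula, $N\cap\{\Psi=t\}$ has zero length for a.e.\ $t$. On the other hand, if a regular value $t$ is attained on $\partial U\subset N$, then $N$ contains an arc of $\{\Psi=t\}$. Together with Sard's theorem, this shows that $\Psi(\partial U)$ has measure zero. Since $U$ is bounded and simply connected, $\partial U$ is connected. Hence $\Psi(\partial U)$ is a point.

In case (C), $\Psi$ is not constant, so it does not attain its supremum. We may thus replace $g(t)$ by its right limit $g(t+)\in[0,g(t)]$. This affects $\omega$ only on countably many level sets of $\Psi$. Since $\Psi\in W^{2,2}_{\rm loc}$, on each of them $\Delta\Psi=0$ a.e., and so $\omega=0$ a.e. Hence $\omega$ changes only on a null set. Now $\omega$ is lower semicontinuous, and each $D_h$ has the form $\{\Psi<t\}$ with $t\in[-\infty,\infty]$. This gives (H2).
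\end{proof}

We split $\psi=\psi_R+H_R$, where
\[
\psi_R(z):=\frac1{2\pi}\int_{B_{2R}}\log\frac{|z-z'|}{4R}\,\omega(z')\,dz',\qquad m_R:=\int_{B_{2R}}\omega .
\]
The function $H_R$ is harmonic in $B_{2R}$.

\begin{lemma}\label{lem_growth}
If $\omega$ is nonnegative and locally bounded, then for every $R>0$
\begin{equation}\label{basic}
\frac{m_R}{R}+\frac1{R^3}\int_{B_{2R}}|\psi-\psi(0)|+\sup_{B_R}\big(|\nabla H_R|+R|D^2H_R|\big)\le C\gamma(R).
\end{equation}
Under \textup{(H1)} and \textup{(H3)}, for a.e.\ $(h,y)$ all chords of $D_h$ on the horizontal line of height $y$ are bounded.
\end{lemma}

\begin{proof}
By Jensen's formula,
\[
\frac{\log2}{2\pi}\,m_R\le\frac1{2\pi}\int_{B_{4R}}\log\frac{4R}{|z|}\,\omega\,dz=\frac1{2\pi}\int_0^{2\pi}\psi(4Re^{i\theta})\,d\theta-\psi(0)\le R\gamma(R).
\]
On $B_{2R}$ the function $\psi-\psi(0)$ is at most $R\gamma(R)$ and has nonnegative mean. So its absolute value has mean at most $2R\gamma(R)$. The mean of $|\psi_R|$ on $B_{2R}$ is at most $Cm_R$. Hence the mean of $|H_R-\psi(0)|$ is at most $CR\gamma(R)$, and interior estimates for harmonic functions complete \eqref{basic}.

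Suppose the last assertion fails. Then there are $N>0$ and a set of pairs $(h,y)$ of measure $\delta>0$, with $|y|\le N$, for which $D_h$ contains $(N,\infty)\times\{y\}$ or $(-\infty,-N)\times\{y\}$. It follows that $m_R\ge\delta(R-N)$ for $R\ge N$. This contradicts \eqref{basic} and (H3).
\end{proof}

\section{A curvature inequality for segments}\label{sec3}

This section does not involve the equation. For $\zeta\notin\R$ and $l\ge0$, we write $J=(\zeta,l)$ for the horizontal segment with endpoints $\zeta\pm l$. It is a point if $l=0$. The mean of $k$ over $J$ is
\begin{equation}\label{kappa}
V(J)=\kappa(\zeta,l):=\frac1{2l}\log\frac{|\zeta+l|}{|\zeta-l|},\qquad\kappa(\zeta,0):=k(\zeta).
\end{equation}
It has the sign of $\Re\zeta$. We say that $J$ is
\begin{itemize}
\item \emph{positive} if $V(J)>0$ and $V(\tilde J)\le V(J)$ for every subsegment $\tilde J$ with the same left endpoint;
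\item \emph{negative} if $-J=(-\zeta,l)$ is positive;
\item \emph{neutral} if $\Re\zeta=0$.
\end{itemize}
Segments of these three kinds are called \emph{admissible}. Every point off the real axis is admissible.

For $J=(\zeta,l)$ and $J'=(\zeta',l')$ on different horizontal lines, let $K(J',J)$ be the mean of $k(z'-z)$ over $z'\in J'$ and $z\in J$. Then $K(J,J')=-K(J',J)$. The analogue of the left side of \eqref{melnikov} is
\[
\cP(J,J'):=\big(V(J')-V(J)\big)K(J',J)+V(J)V(J').
\]

\begin{proposition}\label{prop_key}
Let $J$ and $J'$ be admissible segments on different horizontal lines. Then $\cP(J,J')\ge0$. The inequality is strict if $V(J)V(J')>0$ and, in addition, either both segments have positive length or both are points that are not collinear with the origin.
\end{proposition}

The proof is in Section~\ref{sub_key}. We first translate the problem into the geometry of disks. Set
\[
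\alpha(s):=s\coth s,\qquad\rho(s):=\frac{s}{\sinh s},\qquad\alpha(0)=\rho(0)=1.
\]
For $r>0$, let $E(r,l)$ be the closed disk with center $r\alpha(l/r)\in\R$ and radius $r\rho(l/r)$. When $l>0$ this is the Apollonius disk $\{|\zeta+l|\ge e^{l/r}|\zeta-l|\}$. For all $l\ge0$ we therefore have
\begin{equation}\label{disk}
\kappa(\zeta,l)\ge\frac1{2r}\iff\zeta\in E(r,l),
\end{equation}
with equality exactly on $\partial E(r,l)$. If $n$ is a unit vector and $c=\Re n$, then
\begin{equation}\label{support}
\max_{\zeta\in E(r,l)}n\cdot\zeta=r\,\sigma_c(l/r),\qquad\text{where }\sigma_c:=c\alpha+\rho .
\end{equation}

\begin{lemma}\label{lem_calc}
\textup{(i)} For $c\in[-1,1]$, the function $e^s(\sigma_c'(s)-c)$ is strictly decreasing on $[0,\infty)$ and equals $-c$ at $s=0$.

\textup{(ii)} The function $\alpha$ is increasing and convex on $[0,\infty)$. The function $\rho$ is decreasing and concave on $[0,3/2]$.
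\end{lemma}

\begin{proof}
Since $\sigma_c$ is even, $\sigma_c'(0)=0$. We have
\[
\sigma_c(s)-cs=(1+c)\frac{s}{e^s-1}+(1-c)\frac{s}{e^s+1}.
\]
Put $q_\pm=e^s/(e^s\pm1)$, so that $q_\pm'=q_\pm(1-q_\pm)$. Then $e^s\big(\frac{s}{e^s\pm1}\big)'=q_\pm-sq_\pm^2$, and for $s>0$
\[
(q_\pm-sq_\pm^2)'=-q_\pm\,\frac{\sinh s\pm s}{\cosh s\pm1}<0.
\]
This proves (i).

For (ii), note that $\alpha'(0)=\rho'(0)=0$ and $\alpha''=2(\alpha-1)/\sinh^2s\ge0$. Moreover,
\[
2\sinh^3s\;\rho''(s)=s(3+\cosh2s)-2\sinh2s=\sum_{j\ge1}\frac{4^j(2j-3)}{(2j+1)!}\,s^{2j+1}.
\]
Divided by $s^3$, the right side is increasing. It is negative at $s=3/2$, because $\frac32(3+\cosh3)<20<2\sinh3$. Hence $\rho''<0$ on $(0,3/2]$.
\end{proof}

\begin{lemma}\label{lem_pos}
Let $J=(\zeta,l)$ be positive. Write $V(J)=1/(2r)$ and $s=l/r$. Let $n$ be the outer unit normal of $E(r,l)$ at $\zeta$, and $c=\Re n$. Then:
\begin{itemize}
\item[(i)] $\zeta+l\in E(r,0)$, and $|z|\le2r$ for all $z\in J$;
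\item[(ii)] if $l>0$, then $\sigma_c'(s)\ge c$;
\item[(iii)] $s<3/2$ and $|\zeta-r|\le r\rho(s)$.
\end{itemize}
\end{lemma}

\begin{proof}
For $l=0$ everything follows from $|\zeta-r|=r$, so let $l>0$. Shortening $J$ at its right end does not increase the mean of $k$. Hence $k(\zeta+l)\ge V(J)$, that is, $\zeta+l\in E(r,0)$. Since $\xi:=\Re\zeta>0$, the point $\zeta+l$ is the point of $J$ farthest from the origin. This proves (i).

For $0\le t<l$, the segment $(\zeta-t,l-t)$ has the same left endpoint as $J$. By \eqref{disk},
\[
\Big|\zeta-t-r\alpha\Big(\frac{l-t}r\Big)\Big|-r\rho\Big(\frac{l-t}r\Big)\ge0,
\]
with equality at $t=0$. Differentiating at $t=0$ gives $c(\alpha'(s)-1)+\rho'(s)\ge0$, which is (ii).

We have $\xi\ge r(\alpha(s)-\rho(s))=l\tanh(s/2)$, and $\xi+l\le2r$ by (i). Thus $s(1+\tanh(s/2))\le2$, which forces $s<3/2$. Next, since $\alpha^2-\rho^2=s^2$, the relation $\zeta\in\partial E(r,l)$ reads $|\zeta|^2+l^2=2\xi r\alpha(s)$. Combining it with (i) and $\alpha\ge1$, we get
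\[
2\xi(r+l)\le2\xi\big(r\alpha(s)+l\big)=|\zeta+l|^2\le2r(\xi+l).
\]
So $\xi\le r\le r\alpha(s)$, and therefore $|\zeta-r|\le|\zeta-r\alpha(s)|=r\rho(s)$.
\end{proof}

\subsection{Proof of the inequality}\label{sub_key}

\begin{proof}[\textbf{\textup{Proof of Proposition~\ref{prop_key}}}]
The difference of two independent uniform variables on $[-l',l']$ and $[-l,l]$ has a trapezoidal density. This density is a mixture of uniform densities on intervals $[-L,L]$. Hence
\begin{equation}\label{mix}
K(J',J)=\int\kappa(\zeta'-\zeta,L)\,d\nu(L),
\end{equation}
where $\nu$ is a probability measure on $[\,|l-l'|,\,l+l'\,]$. It has density $L/(2ll')$ if $ll'>0$, and it is a point mass otherwise.

The quantity $\cP$ is symmetric, and it is unchanged when $(J,J')$ is replaced by $(-J,-J')$. So there are three cases to consider.

\medskip
\textbf{Case 1.} \emph{$J$ is neutral.} Then $V(J)=0$. By \eqref{mix}, both $K(J',J)$ and $V(J')$ have the sign of $\Re\zeta'$. Hence $\cP\ge0$.

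\medskip
\textbf{Case 2.} \emph{$J$ and $J'$ are positive.} Write $V(J)=1/(2r)$ and $V(J')=1/(2r')$ with $r\le r'$. If $r=r'$, then $\cP=V(J)^2>0$. Otherwise let $d=r'-r>0$, so that
\[
\cP=\frac{d}{2rr'}\Big(\frac1{2d}-K(J',J)\Big).
\]
By \eqref{disk} and \eqref{mix}, it suffices to show that
\begin{equation}\label{goal2}
\zeta'-\zeta\notin\operatorname{int}E(d,L)\qquad\text{for }|l-l'|\le L\le l+l'.
\end{equation}
Let $n$ be the outer unit normal of $E(r',l')$ at $\zeta'$, and set $c=\Re n$ and $s=l'/r'$.

Suppose first that $\sigma_c'(s)\ge c$. By Lemma~\ref{lem_calc}(i), $\sigma_c'(t)>\sigma_c'(s)$ for $0\le t<s$, and $\sigma_c'(t)<\sigma_c'(s)$ for $t>s$. So $\sigma_c$ lies below its tangent line at $s$:
\[
\sigma_c(t)\le a-bt\quad\text{for all }t\ge0,\qquad\text{with equality at }t=s.
\]
Here $b=\sigma_c'(0)-\sigma_c'(s)\ge0$, and $b>0$ if $l'>0$. By \eqref{support}, we have $n\cdot\zeta'=ar'-bl'$ and $n\cdot\zeta\le ar-bl$. Therefore
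\begin{equation}\label{sep}
n\cdot(\zeta'-\zeta)\ge ad-b(l'-l)\ge ad-bL\ge\max_{w\in E(d,L)}n\cdot w,
\end{equation}
which gives \eqref{goal2}.

Suppose now that $\sigma_c'(s)<c$. By Lemma~\ref{lem_pos}(ii) we have $l'=0$, so $s=0$, $c>0$ and $L=l$. Lemma~\ref{lem_calc}(i) gives $\sigma_c(t)\le1+c+ct$ for $t\ge0$. Lemma~\ref{lem_pos}(i) gives $n\cdot\zeta+cl\le(1+c)r$. Since $n\cdot\zeta'=(1+c)r'$, we obtain
\[
n\cdot(\zeta'-\zeta)\ge(1+c)d+cl\ge\max_{w\in E(d,l)}n\cdot w,
\]
and \eqref{goal2} follows again.

It remains to check strictness. If $l,l'>0$, then \eqref{sep} applies with $b>0$. Its middle inequality is strict for $L>|l-l'|$, hence for $\nu$-a.e.\ $L$. So $\cP>0$. If $l=l'=0$, strictness follows from \eqref{melnikov}.

\medskip
\textbf{Case 3.} \emph{$J$ is negative and $J'$ is positive.} We change notation and write $-J=(\zeta,l)$, with $V(-J)=1/(2r)$ and $V(J')=1/(2r')$. Let $d=r+r'$, so that
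\[
\cP=\frac{d}{2rr'}\Big(K(J',J)-\frac1{2d}\Big).
\]
It now suffices to show that $\zeta+\zeta'\in E(d,L)$ for $0\le L\le l+l'$.

Let $n$ be any unit vector and $c=\Re n$. Define $\tau:=c\alpha+\rho$ if $c\le0$, and $\tau:=c+\rho$ if $c>0$. Then $\tau\le\sigma_c$. By Lemma~\ref{lem_calc}(ii), $\tau$ is concave and decreasing on $[0,3/2]$. This interval contains $l/r$ and $l'/r'$ by Lemma~\ref{lem_pos}(iii). We also have
\[
n\cdot\zeta\le r\tau(l/r),\qquad n\cdot\zeta'\le r'\tau(l'/r').
\]
For $c\le0$ this is \eqref{support}, and for $c>0$ it follows from Lemma~\ref{lem_pos}(iii). Adding, and using concavity and then monotonicity, we get
\[
n\cdot(\zeta+\zeta')\le d\,\tau\Big(\frac{l+l'}{d}\Big)\le d\,\tau\Big(\frac Ld\Big)\le\max_{w\in E(d,L)}n\cdot w .
\]
Since $n$ is arbitrary, $\zeta+\zeta'\in E(d,L)$.
\end{proof}

\section{Constructing a horizontal perturbation}\label{sec4}

We begin by cutting a single chord into admissible pieces. The construction is the classical monotone regression of $k$, written out for our case.

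\begin{lemma}\label{lem_cut}
Let $I=(a,b)\times\{y\}$ be a bounded open segment with $y\ne0$. Up to endpoints, $I$ can be partitioned into points and at most one admissible segment of positive length, with the following property. If $J_I(z)$ is the piece containing $z$, then $z\mapsto V(J_I(z))$ is nonincreasing in $x$ and has the sign of $a+b$ everywhere on $I$.
\end{lemma}

\begin{proof}
If $a+b=0$, take $I$ as a single neutral piece. If $a+b<0$, reflect the partition of $-I$ through the origin. So let $a+b>0$, and write $k(t)$ for $k(t+iy)$. This function has the sign of $t$, increases on $[0,|y|]$ and decreases on $[|y|,\infty)$.

Let $M(t)$ be the mean of $k$ on $[a,t]$, with $M(a)=k(a)$. Let $b_*$ be the largest maximum point of $M$ on $[a,b]$. Then $M(b_*)\ge M(b)>0$, so $[a,b_*]\times\{y\}$ is positive. We take it as one piece and split the rest of $I$ into points.

If $b_*=b$ we are done. If $b_*<b$, then $k(b_*)=M(b_*)>0$, so $b_*>0$. We claim that $b_*\ge|y|$. Suppose not. If $b_*>a$, then $k(t)<k(b_*)$ for all $t<b_*$, contradicting $k(b_*)=M(b_*)$. If $b_*=a$, then $M$ increases near $a$, contradicting maximality. This proves the claim. Now $V(J_I)$ equals $k(b_*)$ on $(a,b_*]$ and $k$ on $(b_*,b)$, so it is positive and nonincreasing.
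\end{proof}

Assume (H1)--(H3). Let $\mu$ be Lebesgue measure on the open set
\[
X:=\{(z,h):h>0,\ z\in D_h\}\subset\R^3,
\]
so that $\int_XF(z)\,d\mu=\int F\omega\,dz$. Using Lemma~\ref{lem_growth}, we discard the null set of pairs $(h,y)$ for which $y=0$, or (H2) fails at level $h$, or $D_h$ has an unbounded horizontal chord at height $y$. Every remaining $(z,h)\in X$ lies on a bounded horizontal chord $I(z,h)$ of $D_h$.

Fix $R>0$ and let $X_R:=\{(z,h)\in X:|z|<2R\}$. On $X_R$ we define
\[
J_R(z,h):=J_{I(z,h)\cap B_{2R}}(z),\qquad V_R:=V(J_R).
\]
These are measurable, since the endpoints of the chords and the number $b_*$ are semicontinuous functions of their arguments. On each segment $I\cap B_{2R}$, the function $V_R$ has one sign and has the same integral as $k$. Together with Lemma~\ref{lem_pos}(i), this gives
\begin{equation}\label{Vprop}
\int_{X_R}|V_R|\,d\mu\le\int_{B_{2R}}|k|\,\omega<\infty,\qquad\int_{X_R}V_R\,d\mu=\int_{B_{2R}}k\,\omega,\qquad|z|\,|V_R|\le1 .
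\end{equation}

To truncate $V_R$ without losing monotonicity, we set
\[
W_R:=\Phi_R(V_R),\qquad\Phi_R(t):=\begin{cases}t-\dfrac1{R^2t}&\text{if }|t|>1/R,\\[2mm]0&\text{if }|t|\le1/R.\end{cases}
\]
The function $\Phi_R$ is odd, continuous and nondecreasing. By \eqref{Vprop},
\begin{equation}\label{Wprop}
|W_R|\le|V_R|,\qquad|W_R-V_R|\le\frac1R,\qquad W_R=0\ \text{ for }|z|\ge R .
\end{equation}
The truncation costs only $R^{-2}$ in the inequality of Section~\ref{sec3}, as we show next.

\begin{lemma}\label{lem_trunc}
Let $J$ and $J'$ be admissible segments on different horizontal lines, and write $V=V(J)$, $V'=V(J')$. Let $\chi_R=1$ if $VV'>0$ and $|V|,|V'|>1/R$, and $\chi_R=0$ otherwise. Then
\[
\big(\Phi_R(V')-\Phi_R(V)\big)K(J',J)\ge\chi_R\,\cP(J,J')-VV'-R^{-2}.
\]
\end{lemma}

\begin{proof}
If $V=V'$, the left side vanishes and $\cP=VV'\ge0$, so the claim holds. Otherwise put
\[
\lambda:=\frac{\Phi_R(V')-\Phi_R(V)}{V'-V}.
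\]
The left side equals $\lambda\cP-\lambda VV'$. Since $\Phi_R$ is nondecreasing and $\Phi_R'(t)\ge1$ for $|t|>1/R$, we have $\lambda\ge\chi_R$. By Proposition~\ref{prop_key}, $\lambda\cP\ge\chi_R\cP$.

It remains to show that $\lambda VV'\le VV'+R^{-2}$, and we may assume $VV'\neq0$. We have $\Phi_R(t)=t-\Theta(1/t)$, where $\Theta(p)=p/\max(R^2,p^2)$ is Lipschitz with constant $R^{-2}$. With $p=1/V$ and $p'=1/V'$,
\[
\lambda VV'=VV'+\frac{\Theta(p')-\Theta(p)}{p'-p}\le VV'+R^{-2}.\qedhere
\]
\end{proof}

\section{Proof of the symmetry result}\label{sec5}

We continue to assume (H1)--(H3). Since $\omega\not\equiv0$, there is a bounded horizontal chord to which (H2) applies. By Rolle's theorem, $\partial_x\Psi$ vanishes somewhere on it. We move the origin to such a point, so that
\begin{equation}\label{pole}
\partial_x\Psi(0)=0,\qquad\Psi(z)=\psi(z)-\frac\Omega2|z-z_*|^2,
\end{equation}
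where $z_*=x_*+iy_*$ is the center of rotation. All objects from Sections~\ref{sec2}--\ref{sec4} are now taken with respect to the new origin. We will estimate the integral
\[
\mathcal I_R:=\int_{X_R}W_R\,\partial_x\Psi\,d\mu
\]
from both sides. It can be viewed as a first variation of the energy in which each layer $D_h$ moves with the horizontal velocity $W_R(\cdot,h)$. The upper bound comes from the equation.

\begin{proposition}\label{prop_upper}
For every $R>0$ we have $\mathcal I_R\le0$.
\end{proposition}

\begin{proof}
Let $I$ be one of the chords $I(z,h)$, and extend $W_R$ by zero from $I_R:=I\cap B_{2R}$ to $I$. We claim that the extension is nonincreasing.

We may assume that $W_R\not\equiv0$ on $I_R$. Suppose that the midpoint of $I_R$ has positive real part; the other case is symmetric. By Lemma~\ref{lem_cut}, $W_R$ is nonnegative and nonincreasing on $I_R$, so it is positive near the left endpoint of $I_R$. By \eqref{Wprop} this endpoint lies in $\overline{B_R}$, hence it is also the left endpoint of $I$. The extension by zero thus takes place only on the right, and the claim follows.

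Let $\Psi_I$ be the common value of $\Psi$ at the endpoints of $I$. Since $W_R$ is bounded on $I$, integration by parts and (H2) give
\[
\int_IW_R\,\partial_x\Psi\,dx=\int_I(\Psi_I-\Psi)\,dW_R\le0 .
\]
We sum over the chords and integrate in $(h,y)$. This is allowed because $W_R\in L^1(\mu)$ and $\partial_x\Psi$ is bounded on $B_{2R}$.
\end{proof}

The lower bound comes from the curvature inequality. In double integrals, a prime indicates evaluation at the second variable $(z',h')$.

\begin{proposition}\label{prop_lower}
For every $R>0$ we have
\[
\mathcal I_R\ge\frac1{4\pi}\iint_{X_R\times X_R}\chi_R\,\cP(J_R,J_R')\,d\mu\,d\mu'-C\gamma(R)^2 .
\]
\end{proposition}

\begin{proof}
Let $A:=\partial_xH_R(0)+\Omega x_*$. By \eqref{pole} and \eqref{Vprop},
\begin{equation}\label{A}
A=-\partial_x\psi_R(0)=\frac1{2\pi}\int_{B_{2R}}k\,\omega=\frac1{2\pi}\int_{X_R}V_R\,d\mu .
\end{equation}
We write
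\[
\partial_x\Psi=\partial_x\psi_R+A+\big(\partial_xH_R-\partial_xH_R(0)\big)-\Omega x,
\]
and split $\mathcal I_R=T_1+T_2+T_3+T_4$ accordingly.

Since $\omega$ is bounded on $B_{2R}$, the function $W_R\,k(z-z')$ is integrable on $X_R\times X_R$. As $k$ is odd,
\begin{align*}
T_1=\frac1{2\pi}\iint W_R\,k(z-z')\,d\mu\,d\mu'&=\frac1{4\pi}\iint(W_R'-W_R)\,k(z'-z)\,d\mu\,d\mu'\\
&=\frac1{4\pi}\iint(W_R'-W_R)\,K(J_R',J_R)\,d\mu\,d\mu' .
\end{align*}
In the last step we integrated first in $x$ and $x'$, for fixed $h,h'$ and $y\ne y'$, and used that $W_R$ is constant on each piece. Lemma~\ref{lem_trunc} and \eqref{A} now give
\[
T_1\ge\frac1{4\pi}\iint\chi_R\,\cP(J_R,J_R')\,d\mu\,d\mu'-\pi A^2-\frac{m_R^2}{4\pi R^2}.
\]
By \eqref{A} and \eqref{Wprop},
\[
T_2=A\int W_R\,d\mu\ge2\pi A^2-|A|\frac{m_R}R\ge\pi A^2-\frac{m_R^2}{4\pi R^2}.
\]
Since $W_R$ vanishes for $|z|\ge R$ and $|z||W_R|\le1$, we have
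\[
|T_3|\le m_R\sup_{B_R}|D^2H_R| .
\]
Finally, on a piece $(\zeta,l)$ the constant $W_R$ is zero or has the sign of $\Re\zeta$, which is the mean of $x$ on that piece. Hence $T_4=-\Omega\int W_R\,x\,d\mu\ge0$.

Adding the four estimates and using \eqref{basic} finishes the proof.
\end{proof}

\begin{corollary}\label{cor_steiner}
For a.e.\ $(h,y)$, the set $\{x:x+iy\in D_h\}$ is empty or is a bounded interval centered at $0$. In particular $\omega$ is, almost everywhere, even in $x$ and nonincreasing in $|x|$.
\end{corollary}

\begin{proof}
Define $J_\infty(z,h):=J_{I(z,h)}(z)$ and $V_\infty:=V(J_\infty)$ on $X$. Since $I(z,h)$ is bounded, $J_R(z,h)=J_\infty(z,h)$ for all large $R$. By (H3) there is a sequence $R\to\infty$ along which $\gamma(R)\to0$. Propositions~\ref{prop_upper} and \ref{prop_lower}, together with Fatou's lemma, then yield
\[
\iint_{\{V_\infty V_\infty'>0\}}\cP(J_\infty,J_\infty')\,d\mu\,d\mu'=0 .
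\]
Split $\{V_\infty\ne0\}$ into four sets, according to the sign of $V_\infty$ and to whether $J_\infty$ is a point. Let $Y$ be one of them. The pairs for which $y=y'$, or for which $0,z,z'$ are collinear, form a null set. So the strict inequality in Proposition~\ref{prop_key} shows that $\cP(J_\infty,J_\infty')>0$ a.e.\ on $Y\times Y$. Hence $\mu(Y)=0$.

Thus $V_\infty=0$ a.e. By Lemma~\ref{lem_cut}, for a.e.\ $(h,y)$ every horizontal chord of $D_h$ at height $y$ is centered on the vertical axis. There can be at most one such chord.
\end{proof}

\begin{proof}[\textbf{\textup{Proof of Theorem~\ref{thm}}}]
By Lemma~\ref{lem_classes}, (H1)--(H3) hold, and they are invariant under rotations. So for every unit vector $e$, Corollary~\ref{cor_steiner} provides a line $\ell_e$ perpendicular to $e$ about which $\omega$ is symmetric and nonincreasing.

Let $O$ be the intersection of two perpendicular lines of this family. Then $\omega$ is invariant under the point reflection in $O$. Suppose that $\ell_e=\{(z-O)\cdot e=t\}$ with $t\ne0$. Then $\{(z-O)\cdot e=-t\}$ is also a line of symmetry, so $\omega$ has the period $4te$. Since $\omega\not\equiv0$, it follows that $\liminf_{R\to\infty}m_R/R>0$. This contradicts \eqref{basic} and (H3). Hence every $\ell_e$ passes through $O$, and $\omega$ is radial and nonincreasing about $O$.

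Let $S$ be the reflection in a line through $O$. The function $w=\psi-\psi\circ S$ is harmonic in $\R^2$ and vanishes at $O$. Applying \eqref{basic} with origin $O$, we get $\sup_{|z-O|<R}|\nabla w|\le C\gamma(R)$. By (H3), $w\equiv0$. So $\psi$ is radial about $O$.

Finally let $\Omega<0$, and return to the original coordinates. For each $e$ there is a chord parallel to $e$, satisfying (H2), whose endpoints $z_0$ and $z_1$ are mirror images in $\ell_e$. Both $\psi$ and $\Psi$ take equal values at these two points, so $|z_0|=|z_1|$. Thus every $\ell_e$ contains the origin, and $O=0$.
\end{proof}

\begin{proof}[\textbf{\textup{Proof of Corollary~\ref{cor}}}]
Put $\psi=-u$ and $g(t)=f(-t)$. Since $u$ is continuous and $f$ is monotone, $\omega=g(\psi)$ is locally bounded. As $\psi$ is subharmonic, its maximum on a disk is attained on the boundary. So if the second alternative fails, then \eqref{growth} holds. If $\omega=0$ a.e., then $u$ is constant by \eqref{basic}. Otherwise Theorem~\ref{thm} applies, in case (C) with $\Omega=0$.
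\end{proof}

\end{document}
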